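\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Prb}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Exb}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\convd}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\mathrm{p}}{\longrightarrow}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dghp}{d_{\mathrm{GHP}}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

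\title[The scaling limit of non-separable planar maps]{A short proof of the scaling limit of non-separable planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stufler's theorem that uniform non-separable planar maps converge to the Brownian sphere in the Gromov--Hausdorff--Prokhorov sense. The difficulty is to pass from the largest block of a uniform map, whose size is random, to a prescribed size. We do so by absorbing the entire difference in size into one small subtree of an encoding ternary tree. The argument needs no second core, no local limit theorem, and no Fourier analysis.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Non-separable maps and the Brownian sphere}

A large random planar map may be regarded as a measured metric space, and one may ask for its limit when distances are rescaled. For many classes of maps the answer is the Brownian sphere $(\mathbf{M}, d_{\mathbf{M}}, \mu_{\mathbf{M}})$. This was shown for quadrangulations by Le~Gall~\cite{LG} and Miermont~\cite{Mi13}, and for the uniform planar map $\mM_n$ with $n$ edges by Bettinelli, Jacob, and Miermont~\cite{BJM}.

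Let $\mV_n$ be uniform among the rooted non-separable planar maps with $n$ edges. Write $d_{\mV_n}$ for its graph distance and $\mu_{\mV_n}$ for its stationary distribution, which weighs vertices by their degrees. Our purpose is to give a simpler proof of the following theorem of Stufler~\cite[Thm.~1.1]{St}.

\begin{theorem}
\label{te:main}
In the Gromov--Hausdorff--Prokhorov sense,
\[
\left(\mV_n, \left(\frac{3}{8n}\right)^{1/4} d_{\mV_n}, \mu_{\mV_n}\right) \convd (\mathbf{M}, d_{\mathbf{M}}, \mu_{\mathbf{M}}), \qquad n \to \infty.
\]
\end{theorem}

Both proofs start from the largest block of $\mM_{3n}$. It approximates the whole map and is uniform given its size, but this size fluctuates around $n$ at the order $n^{2/3}$. In~\cite{St} the fluctuation is removed by descending further, from both $\mM_{3n}$ and $\mV_n$, to simple non-separable cores. This involves the enumeration of these cores, local limit theorems for three different core sizes, two levels of core approximation based on the diameter estimates of~\cite{CFGN}, and a deconvolution of stable densities by Wiener's approximation theorem.

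We show instead that the fluctuation is too small to matter: $\mV_n$ and $\mV_m$ may be coupled to be close whenever $m - n = O(n^{3/4})$. To this end we encode $\mV_n$ by a ternary tree, find a subtree whose size has order $n^{4/5}$, and replace it by a uniform tree with $m-n$ more nodes. By Stirling's formula the new tree is nearly uniform. The map changes only within a set of diameter at most $n^{1/5+o(1)}$, which is invisible at the scale~$n^{1/4}$.

Besides the limit of $\mM_n$, we use the concentration of the size of its largest block, classical counting formulas, the order of the expected height of a ternary tree, and bijections of Tutte and Schaeffer. The tree does not have to record the distances of $\mV_n$, since a crude upper bound suffices. The price is that a tree encoding must be available, which the method of~\cite{St} does not require. We do not revisit the application of Theorem~\ref{te:main} to block-weighted maps given there.

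\subsection{Related work}

The idea of comparing a model of fixed size with one of random size after discarding a small region is due to Gwynne and Miller~\cite{GM} and to Bettinelli, Curien, Fredes, and Sep\'ulveda~\cite{BCFS}, who treated quadrangulations with a simple boundary. Fleurat~\cite{Fl} removed the randomness of a core size for irreducible quadrangulations. He used a monotone growth coupling that Addario-Berry~\cite{AB14} had obtained by transporting local changes of a tree through a closure bijection. We transport a local change in the same way, but make a single large one and need no monotonicity.

The approximation of a map by its core in Section~\ref{sec:block} is not new, see~\cite[Sec.~3]{St}, and we include a brief proof. The exchangeability argument in it goes back to Addario-Berry and Wen~\cite{ABW}. Deducing that the attached components are small from properties of the limit is in the spirit of~\cite{Fl}. The estimates of Section~\ref{sec:trees} use two familiar devices, namely randomly permuting children in a tree as in~\cite{ABA}, and comparing a map with its quadrangulation via the maximal face degree as in~\cite{BJM,CFGN}. Our contribution is the coupling provided by Lemma~\ref{le:replace} and Proposition~\ref{pro:couple}.

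\subsection*{Notation}
Limits are taken as $n\to\infty$ unless stated otherwise, and ``with high probability'' means with probability tending to one. The arrows $\convd$ and $\convp$ stand for convergence in distribution and in probability, $O_p(1)$ for a tight sequence, and $\dtv$ for the total variation distance. For a map $M$ and $c>0$ we abbreviate $(M, c\,d_M, \mu_M)$ by $cM$. Throughout,
\[
c_n := \left(\frac{3}{8n}\right)^{1/4}.
\]

\section{Planar maps and their limits}
\label{sec:background}

\subsection*{Planar maps}
Maps are rooted at a corner, or equivalently at a half-edge. We write $\ed(M)$ for the number of edges of $M$ and $\Delta(M)$ for its maximal face degree. A map is \emph{non-separable} if its edges cannot be split into two non-empty sets that have exactly one vertex in common. If such a map has at least two edges, then all its faces are bounded by simple cycles. The \emph{blocks} of a map are its maximal non-separable submaps.

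A \emph{ternary tree} is either a leaf, or a node carrying an ordered triple of ternary trees. Its size $|T|$ is its number of nodes. Let $m_n$ and $v_n$ count maps and non-separable maps with $n$ edges, and let $t_n = \frac{1}{2n+1}\binom{3n}{n}$ count ternary trees of size $n$. By Tutte's formulas~\cite{Tu} and Stirling's formula, there are constants $C_1,C_2,C_3>0$ with
\begin{equation}
\label{eq:counts}
m_n \sim C_1 12^n n^{-5/2}, \qquad v_n \sim C_2 (27/4)^n n^{-5/2}, \qquad t_n \sim C_3 (27/4)^n n^{-3/2}.
\end{equation}

\subsection*{Gromov--Hausdorff--Prokhorov distance}
By~\cite[Prop.~6]{Mi09}, the distance $\dghp(X,X')$ between compact metric probability spaces is the infimum of all $r>0$ such that some correspondence of distortion at most $2r$ has mass at least $1-r$ under some coupling of the two measures.

Suppose that $X$ and $X'$ are finite, with measures $\mu$ and $\mu'$, and that $\pi: X \to Y$ and $\pi': X' \to Y$ are surjections onto a common metric space, each changing distances by at most $r$. The correspondence $\{(x,x') \mid \pi(x) = \pi'(x')\}$ then shows that
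\begin{equation}
\label{eq:ghp}
\dghp(X,X') \le r + \dtv(\pi_*\mu, \pi'_*\mu').
\end{equation}

\subsection*{The limit of uniform planar maps}
The Brownian sphere is the quotient of $[0,1]$ by a random continuous pseudo-metric $\mathbf{D}$, and $\mu_{\mathbf{M}}$ is the image of the Lebesgue measure~\cite{LG,Mi13}. In particular, $\mathbf{M}$ is compact and $\mu_{\mathbf{M}}$ has full support. By~\cite{BJM} we have $(9/(8n))^{1/4}\mM_n \convd \mathbf{M}$, and hence
\begin{equation}
\label{eq:bjm}
c_n \mM_{3n} \convd \mathbf{M},
\end{equation}
in the Gromov--Hausdorff--Prokhorov sense. The statement in~\cite{BJM} omits the measures, but its proof covers them, as noted in~\cite[Sec.~2]{St}. Indeed, that proof lists the vertices, each as often as its degree, and shows that the rescaled distances between the entries of the list converge in distribution to $\mathbf{D}$ for the uniform norm.

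For $\epsilon>0$ let $\lambda_n(\epsilon)$ be the least mass of an open ball of radius $\epsilon$ in $c_n\mM_{3n}$. Then
\begin{equation}
\label{eq:mass}
1/\lambda_n(\epsilon) = O_p(1).
\end{equation}
To see this, assume by Skorokhod's theorem that~\eqref{eq:bjm} holds almost surely. The infimum $\lambda$ of the masses of the balls of radius $\epsilon/2$ in $\mathbf{M}$ is positive, by compactness and full support. If $\dghp(c_n\mM_{3n},\mathbf{M}) < r < \epsilon/4$, then $\lambda_n(\epsilon) \ge \lambda - r$. Thus $\liminf_n \lambda_n(\epsilon) > 0$ almost surely.

\section{The largest block of planar maps}
\label{sec:block}

A rooted map with at least one edge decomposes bijectively into the block containing its root edge and a sequence of arbitrary rooted maps, possibly without edges, one attached in each corner of that block~\cite{Tu}.

Choose a largest block $\mB_n$ of $\mM_{3n}$ and move the root to a uniform half-edge of $\mB_n$. This does not affect the measured metric space. Set $K_n := \ed(\mB_n)$ and let $\mP_1, \ldots, \mP_{2K_n}$ be the maps attached in the corners of $\mB_n$. It is known that
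\begin{equation}
\label{eq:size}
(K_n - n)/n^{2/3} = O_p(1),
\end{equation}
see~\cite{GW,BFSS} or~\cite[Sec.~3]{AB19}. Define the event
\[
\cG_n := \Big\{ |K_n - n| \le n^{3/4} \text{ and } \max_i \ed(\mP_i) \le n^{3/4} \Big\}.
\]

\begin{lemma}
\label{le:good}
We have $\Prb{\cG_n} \to 1$. For large $n$, conditionally on $\cG_n$ and $K_n = k$, the block $\mB_n$ is distributed like $\mV_k$, and $(\mP_1, \ldots, \mP_{2k})$ is exchangeable and independent of~$\mB_n$.
\end{lemma}
\begin{proof}
Let $M$ be a map with $3n$ edges whose root block has $k$ edges. There are $6n$ possible positions for the original root. Hence the re-rooted map equals $M$ with probability at most
\begin{equation}
\label{eq:reroot}
\frac{6n}{2k\, m_{3n}},
\end{equation}
with equality if the root block of $M$ is its only largest block.

At most $6n\, m_j m_{3n-j}$ maps $M$ have an attached map with $j$ edges, since $M$ is determined by that map, the remainder, and a corner of the remainder. If $k \ge n/2$, then $j \le 5n/2$. By~\eqref{eq:counts} and~\eqref{eq:reroot},
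\[
\Prb{K_n \ge n/2,\ \max_i \ed(\mP_i) > n^{3/4}} \le 36 n \sum_{n^{3/4} < j \le 5n/2} \frac{m_j m_{3n-j}}{m_{3n}} = O(n^{-1/8}).
\]
Together with~\eqref{eq:size} this gives $\Prb{\cG_n} \to 1$.

For large $n$, the conditions defining $\cG_n$ force the root block to be the only largest block. By the equality case of~\eqref{eq:reroot}, all maps that satisfy them with a given $k$ are equally likely. Given $k$, the conditions concern only the attached maps and are symmetric in them. This proves the second claim.
\end{proof}

\begin{lemma}
\label{le:block}
Conditionally on $\cG_n$, we have $c_n \mB_n \convd \mathbf{M}$.
\end{lemma}
\begin{proof}
We condition on $\cG_n$ throughout, which preserves~\eqref{eq:bjm} and~\eqref{eq:mass}. All distances are rescaled by $c_n$. Note that $\mB_n$ is isometrically embedded in $\mM_{3n}$, since each $\mP_i$ meets it in a single vertex. The weights
\[
W_i := \frac{1 + 2\ed(\mP_i)}{6n}, \qquad 1 \le i \le 2K_n,
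\]
sum to one and are at most $n^{-1/4}$.

Fix $\epsilon>0$. If a vertex of $\mP_i$ has distance at least $\epsilon$ from $\mB_n$, then the open $\epsilon$-ball around it lies in $\mP_i \setminus \mB_n$, so that $\lambda_n(\epsilon) \le W_i \le n^{-1/4}$. By~\eqref{eq:mass}, with high probability there is no such vertex.

Choose, as a function of $\mB_n$ alone, a maximal set $Y$ of vertices of $\mB_n$ with mutual distances at least $2\epsilon$, and a nearest-point projection $\pi': \mB_n \to Y$. The open $\epsilon$-balls around the points of $Y$ are disjoint in $\mM_{3n}$, hence $|Y| \le 1/\lambda_n(\epsilon) = O_p(1)$. Extend $\pi'$ to a function $\pi: \mM_{3n} \to Y$ that is constant on each $\mP_i$. With high probability $\pi$ and $\pi'$ move points by at most $3\epsilon$, and therefore change distances by at most $6\epsilon$.

For $y \in Y$ let $I_y$ be the set of corners of $\mB_n$ whose vertex is projected to $y$. Then
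\[
\delta_y := \pi_*\mu_{\mM_{3n}}(\{y\}) - \pi'_*\mu_{\mB_n}(\{y\}) = \sum_{i \in I_y} \left(W_i - \frac{1}{2K_n}\right).
\]
Given $\mB_n$, the $W_i$ are exchangeable with sum one. So they have mean $1/(2K_n)$ and non-positive covariances, and
\[
\mathbb{E}\Big[\sum_{y \in Y} \delta_y^2\Big] \le \mathbb{E}\Big[\sum_i W_i^2\Big] \le n^{-1/4}.
\]
Hence $\sum_y |\delta_y| \le (|Y| \sum_y \delta_y^2)^{1/2} \convp 0$. By~\eqref{eq:ghp} we get $\dghp(c_n\mM_{3n}, c_n\mB_n) \le 7\epsilon$ with high probability. As $\epsilon$ was arbitrary, the claim follows from~\eqref{eq:bjm}.
\end{proof}

\section{The tree encoding of non-separable planar maps}
\label{sec:trees}

\subsection{Closure of ternary trees}

Let $T$ be a ternary tree of size $k \ge 1$. For each node take a square with corners numbered $0,1,2,3$ clockwise, and direct its sides clockwise. Whenever the $i$th child of a node $x$ is a node $y$, identify corner $i$ of $x$ with corner $0$ of $y$. This gives a cactus of $k$ squares in the plane. Label a side by $\lb$ if it starts at a corner shared by two squares, and by $\la$ otherwise. The side that starts at corner $0$ of the root square is called the \emph{root side}.

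Walk clockwise around the cactus, beginning with the root side. If $T_1,T_2,T_3$ are the subtrees of the root, we read the word $\la\, w(T_1) w(T_2) w(T_3)$, where
\begin{equation}
\label{eq:word}
w(\tau) := \begin{cases}
\la, & \text{if $\tau$ is a leaf},\\
\lb\, w(\tau_1) w(\tau_2) w(\tau_3)\, \lb, & \text{if the root of $\tau$ has subtrees $\tau_1,\tau_2,\tau_3$}.
\end{cases}
\end{equation}
Here the last letter of $w(\tau)$ is a side of the square of the parent of $\tau$, and the other letters are the sides of the squares of $\tau$. The \emph{excess} of a word is its number of letters $\la$ minus its number of letters $\lb$. By induction each $w(\tau)$ has excess $1$. The whole contour thus has excess~$4$, and $2k+2$ of its $4k$ letters are equal to $\la$.

Whenever a side $\la$ is directly followed by a side $\lb$ on the contour, glue the two by folding them together at their common end. This erases a factor $\la\lb$ from the cyclic contour word. Repeat until only $\la\la\la\la$ is left. The order of the steps is irrelevant, since the glued pairs are the matching pairs when $\la$ and $\lb$ are read as opening and closing parentheses. The result is a quadrangulation $Q(T)$, whose faces are the $k$ squares and the outer face. For example, for $k=2$ the cyclic word is $\lb\la\la\la\lb\la\la\la$ and $Q(T)$ is the complete bipartite graph $K_{2,3}$. We call $T$ \emph{balanced} if its root side remains unglued.

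\begin{proposition}[{Schaeffer~\cite[Sec.~2.3.3]{Sch}}]
\label{pro:closure}
For $k \ge 1$, sending $T$ to $Q(T)$, rooted at the root side, is a bijection from balanced ternary trees of size $k$ to rooted quadrangulations with $k+1$ faces and no multiple edges.
\end{proposition}

This is also the case $d=4$ of the bijection of Bernardi and Fusy~\cite[Sec.~4]{BF12} for $d$-angulations of girth $d$. Our squares, shared corners, and sides $\la$ are the black vertices, white vertices, and buds of their mobiles. The description by gluing polygons follows~\cite[Sec.~2.3]{BF20}.

Colour the vertices of $Q(T)$ properly in black and white. The colouring is determined by the \emph{root colour}, that is, the colour of the start of the root side. Let $V(T)$ be the map formed by the black vertices and, in each face of $Q(T)$, the diagonal joining the two black corners. Its faces correspond to the white vertices. For a black root colour, this is Tutte's classical bijection between rooted quadrangulations with $k+1$ faces and no multiple edges, and rooted non-separable maps with $k+1$ edges~\cite{Tu,Br}.

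\begin{corollary}
\label{co:uniform}
Let $\mT$ be a uniform ternary tree of size $k \ge 1$ with an independent uniform root colour. Then $V(\mT)$ and $\mV_{k+1}$ have the same law as unrooted maps.
\end{corollary}
\begin{proof}
Any side $\la$ of a cactus may serve as its root side. Exchanging the two distinguished sides is thus a bijection between trees with a marked unglued side and balanced trees with a marked side $\la$. Each tree has $4$ unglued sides and $2k+2$ sides $\la$. So re-rooting $\mT$ at a uniform unglued side yields a uniform balanced tree. Given $\mT$, the new root side starts in either class of the bipartition of $Q(\mT)$ with probability $1/2$. Declaring that class to be black therefore amounts to choosing a uniform root colour, and the two bijections above give the claim.
\end{proof}

\subsection{Replacing a fringe subtree}

The \emph{fringe subtree} at a vertex consists of that vertex and its descendants. The \emph{range} $R(\tau) \ge 1$ of a ternary tree $\tau$ is the difference between the largest and the smallest excess of a (possibly empty) prefix of $w(\tau)$.

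\begin{lemma}
\label{le:replace}
Let $T'$ be obtained from $T$ by replacing the fringe subtree $\tau$ at a non-root node by a tree $\tau'$ with $|\tau'| \ge |\tau|$, keeping the root colour. Set $R := \max(R(\tau), R(\tau'))$ and $\Delta := \max(\Delta(V(T)), \Delta(V(T')))$. Then for all $c>0$
\[
\dghp\big(cV(T), cV(T')\big) \le 7 c R \Delta + \frac{|\tau'|+1}{|T'|+1}.
\]
\end{lemma}
\begin{proof}
We show that the two maps agree after a set of small diameter is merged into a point in each of them.

The cyclic contour words are $w(\tau)u$ and $w(\tau')u$, for the same sequence $u$ of sides. Perform all gluings within the linear word $u$ first. Since $u$ has excess $3$, what remains of it is $\lb^p\la^{p+3}$ for some $p \ge 0$. We call the sides in $w(\tau)$ and $w(\tau')$ \emph{special}, as well as the following sides of $\lb^p\la^{p+3}$.
\begin{itemize}
\item If $p \le R$, all of them. In this case the four sides of the outer face are special.
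\item If $p > R$, the first $R+1$ and the last $R$. In this case the special sides form the factor $\la^R w(\tau) \lb^{R+1}$ or $\la^R w(\tau') \lb^{R+1}$. These words have excess zero and no prefix of negative excess, so they are erased completely. The same word is left in both cases, and the outer face has the same four sides.
\end{itemize}
Either way, special sides are glued only to special sides, and the other sides are glued identically in $Q(T)$ and $Q(T')$.

Let $A$ be the set of vertices of $Q(T)$ that are ends of special sides. Any factor of $w(\tau)$ reduces to a word $\lb^x\la^y$ with $x,y \le R$, and the surviving sides form a path in $Q(T)$ between the two ends of the factor. So any two vertices visited by $w(\tau)$ are within distance $2R$ in $Q(T)$. There are at most $2R+3$ further special sides, and they form paths attached to the ends of $w(\tau)$. Hence $A$ has diameter at most $4R+3 \le 7R$ in $Q(T)$. Two black vertices with a common white neighbour lie on a common face of $V(T)$, and so are within distance $\Delta$ in $V(T)$. It follows that the black vertices of $A$ have mutual distances at most $7R\Delta$ in $V(T)$.

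Let $G$ be the graph obtained from $V(T)$ by merging these vertices into one and deleting loops. A geodesic of $G$ visits the merged vertex at most once. Thus the projection $V(T) \to G$ changes distances by at most $7R\Delta$. The same holds for $T'$, and it leads to the same graph $G$. Indeed, in both cases the vertices of $G$ are the black vertices of the common part of the two cacti, identified by gluing the non-special sides and by merging the black ends of the special sides. The edges of $G$ come from the diagonals of the common squares and, if $p>R$, of the outer face. All other diagonals become loops.

Finally, the stationary distribution is the law of a uniform end of a uniform edge. Each of the $|T'| - |\tau'|$ diagonals of common squares is selected with probability at least $1/(|T'|+1)$ in both maps. So the images of the two stationary distributions on $G$ have total variation distance at most $(|\tau'|+1)/(|T'|+1)$. Now apply~\eqref{eq:ghp}.
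\end{proof}

\subsection{Bounds for ranges and face degrees}

\begin{lemma}
\label{le:range}
Let $\epsilon>0$ and let $\tau$ be a uniform ternary tree of size $s$. As $N \to \infty$, we have $\Prb{R(\tau) > N^{1/4+\epsilon}} \to 0$ uniformly for $1 \le s \le N$.
\end{lemma}
\begin{proof}
For a node or leaf $x$ of $\tau$, let $\ell(x)$ be the excess of the prefix of $w(\tau)$ that precedes the word of the fringe subtree at $x$. By~\eqref{eq:word}, $\ell$ vanishes at the root and changes by $-1$, $0$, or $1$ when we pass to a first, second, or third child. Every prefix of $w(\tau)$ ends just before or just after the word of some fringe subtree. Hence $R(\tau) \le 2\max_x|\ell(x)| + 1$.

Permuting the three children of each node uniformly and independently preserves the law of $\tau$. Given the tree before the permutation, the new value of $\ell$ at a vertex of height $h$ is a sum of $h$ independent uniform elements of $\{-1,0,1\}$. The expected height of $\tau$ is $O(\sqrt{s})$ by~\cite{FO}, so the height exceeds $N^{1/2+\epsilon}$ with probability $O(N^{-\epsilon})$. Hoeffding's inequality and a union bound over the $3s+1$ vertices yield
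\[
\Prb{\max_x |\ell(x)| > N^{1/4+\epsilon}/3} \le O(N^{-\epsilon}) + 2(3N+1)\exp(-N^{\epsilon}/18) \to 0. \qedhere
\]
\end{proof}

\begin{lemma}
\label{le:degree}
For each $\epsilon>0$ we have $\Delta(\mV_n) \le n^\epsilon$ with high probability.
\end{lemma}
\begin{proof}
Fix an integer $j > 1/\epsilon$. Take a non-separable map with $n \ge 2$ edges and mark $j$ non-root vertices of its root face. Inside this face, draw a cycle of $j+1$ new edges through the root vertex and the marked vertices, and let the corner of the root vertex inside the cycle be the new root. The resulting map is non-separable. Deleting the edges of its root face recovers the original map, and their ends give the marks. So the construction is injective, and the degree $D_n$ of the root face of $\mV_n$ satisfies
\[
\Exb{\binom{D_n-1}{j}} \le \frac{v_{n+j+1}}{v_n} = O(1)
\]
by~\eqref{eq:counts}. The law of $\mV_n$ is invariant under re-rooting at a uniform corner. Together with Markov's inequality this gives
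\[
\Prb{\Delta(\mV_n) > n^\epsilon} \le 2n\, \Prb{D_n > n^\epsilon} = O(n^{1-j\epsilon}) \to 0. \qedhere
\]
\end{proof}

\section{Transfer between different sizes}
\label{sec:transfer}

\begin{proposition}
\label{pro:couple}
Let $k = k(n)$ and $k' = k'(n)$ be integers of the form $n + O(n^{3/4})$. Then $\mV_{k+1}$ and $\mV_{k'+1}$ may be coupled so that
\[
\dghp(c_n \mV_{k+1}, c_n \mV_{k'+1}) \convp 0.
\]
\end{proposition}
\begin{proof}
We may assume that $g := k'-k \ge 0$. Set $J := \lfloor n^{4/5} \rfloor$, so that $g = o(J)$, and let $n$ be large. Take a uniform ternary tree $\mT$ of size $k$ with a uniform root colour. Starting from the root, move repeatedly to the child with the largest fringe subtree, choosing the leftmost one in case of a tie. Stop as soon as the current fringe subtree $\tau$ has size at most $J$. The preceding fringe subtree has size at least $J+1$, so $s := |\tau|$ satisfies
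\[
J/3 \le s \le J.
\]
Let $\mT'$ be the tree of size $k'$ obtained by replacing $\tau$ with a fresh uniform tree $\tau'$ of size~$s+g$.

We claim that $\mT'$ is nearly uniform. The replacement adds $g$ to the size of each fringe subtree along our path, and leaves those branching off the path unchanged. Hence the same walk in $\mT'$, with the threshold $J+g$ in place of $J$, stops exactly at $\tau'$. Thus $\mT'$ determines $s$, the position of $\tau$, and the part of $\mT$ outside of $\tau$. A given value of $\mT'$ therefore arises from at most $t_s$ values of $\mT$, and has probability at most
\[
\frac{t_s}{t_k\, t_{s+g}} = \frac{1}{t_{k'}} \cdot \frac{t_s}{t_{s+g}} \cdot \frac{t_{k+g}}{t_k} = \frac{1+o(1)}{t_{k'}}.
\]
By~\eqref{eq:counts} and $g = o(J)$, the error term is uniform in $J/3 \le s \le J$. It follows that the law of $\mT'$ has total variation distance $o(1)$ from the uniform law. By Corollary~\ref{co:uniform} we may couple so that, as unrooted maps, $V(\mT) = \mV_{k+1}$ and with high probability $V(\mT') = \mV_{k'+1}$.

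The walk in $\mT$ depends on $\tau$ only through its size. So, given $s$, both $\tau$ and $\tau'$ are uniform trees, of sizes at most $2J$. Lemmas~\ref{le:range} and~\ref{le:degree} with $\epsilon = 1/100$ show that with high probability their ranges are at most $(2J)^{0.26}$, and all face degrees of $V(\mT)$ and $V(\mT')$ are at most $(2n)^{0.01}$. On this event, Lemma~\ref{le:replace} yields
\[
\dghp\big(c_nV(\mT), c_nV(\mT')\big) \le 7c_n (2J)^{0.26}(2n)^{0.01} + \frac{2J+1}{k'+1} = O(n^{-0.03}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Let $F$ be a bounded function that is Lipschitz with respect to $\dghp$. Since the sequences in Proposition~\ref{pro:couple} are arbitrary,
\[
\max_{|k-n| \le n^{3/4}} \big| \Exb{F(c_n\mV_k)} - \Exb{F(c_n\mV_n)} \big| \to 0.
\]
On the other hand, Lemmas~\ref{le:good} and~\ref{le:block} give
\[
\sum_{|k-n| \le n^{3/4}} \Prb{K_n = k \mid \cG_n} \Exb{F(c_n\mV_k)} = \Exb{F(c_n\mB_n) \mid \cG_n} \to \Exb{F(\mathbf{M})}.
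\]
The weights in this sum add up to one. Hence $\Exb{F(c_n\mV_n)} \to \Exb{F(\mathbf{M})}$ for every such $F$, which proves that $c_n\mV_n \convd \mathbf{M}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB14} L.~Addario-Berry. Growing random 3-connected maps, or comment s'enfuir de l'Hexagone. \emph{Electron. Commun. Probab.} 19, no.~54, 2014.

\bibitem{AB19} L.~Addario-Berry. A probabilistic approach to block sizes in random maps. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16, 2019. arXiv:1503.08159.

\bibitem{ABA} L.~Addario-Berry and M.~Albenque. The scaling limit of random simple triangulations and random simple quadrangulations. \emph{Ann. Probab.} 45, 2017.

\bibitem{ABW} L.~Addario-Berry and Y.~Wen. Joint convergence of random quadrangulations and their cores. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem{BFSS} C.~Banderier, P.~Flajolet, G.~Schaeffer, and M.~Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. \emph{Random Structures Algorithms} 19, 2001.

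\bibitem{BF12} O.~Bernardi and \'E.~Fusy. A bijection for triangulations, quadrangulations, pentagulations, etc. \emph{J. Combin. Theory Ser. A} 119, 2012. arXiv:1007.1292.

\bibitem{BF20} O.~Bernardi and \'E.~Fusy. Unified bijections for planar hypermaps with general cycle-length constraints. \emph{Ann. Inst. Henri Poincar\'e D} 7, 2020. arXiv:1403.5371.

\bibitem{BCFS} J.~Bettinelli, N.~Curien, L.~Fredes, and A.~Sep\'ulveda. Scaling limit of random plane quadrangulations with a simple boundary, via restriction. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61, 2025.

\bibitem{BJM} J.~Bettinelli, E.~Jacob, and G.~Miermont. The scaling limit of uniform random plane maps, via the Ambj{\o}rn--Budd bijection. \emph{Electron. J. Probab.} 19, 2014. arXiv:1312.5842.

\bibitem{Br} W.~G. Brown. Enumeration of quadrangular dissections of the disk. \emph{Canad. J. Math.} 17, 1965.

\bibitem{CFGN} G.~Chapuy, \'E.~Fusy, O.~Gim\'enez, and M.~Noy. On the diameter of random planar graphs. \emph{Combin. Probab. Comput.} 24, 2015.

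\bibitem{FO} P.~Flajolet and A.~Odlyzko. The average height of binary trees and other simple trees. \emph{J. Comput. System Sci.} 25, 1982.

\bibitem{Fl} W.~Fleurat. A Tauberian approach to metric scaling limits of random discrete structures, with an application to random planar maps. arXiv:2510.05078, 2025.

\bibitem{GW} Z.~Gao and N.~C. Wormald. The size of the largest components in random planar maps. \emph{SIAM J. Discrete Math.} 12, 1999.

\bibitem{GM} E.~Gwynne and J.~Miller. Convergence of the free Boltzmann quadrangulation with simple boundary to the Brownian disk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

\bibitem{LG} J.-F. Le~Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41, 2013.

\bibitem{Mi09} G.~Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 42, 2009.

\bibitem{Mi13} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210, 2013.

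\bibitem{Sch} G.~Schaeffer. \emph{Conjugaison d'arbres et cartes combinatoires al\'eatoires}. PhD thesis, Universit\'e Bordeaux~I, 1998.

\bibitem{St} B.~Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063, 2026.

\bibitem{Tu} W.~T. Tutte. A census of planar maps. \emph{Canad. J. Math.} 15, 1963.

\end{thebibliography}

\end{document}
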